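\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathbf i}

\title{Absolute convergence of the potential kernel\\ for recurrent random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Spitzer (1962) showed that the series $\sum_n(\P(S_n=0)-\P(S_n=x))$, which defines the
\emph{potential kernel}, converges for every irreducible random walk on $\Z^d$, without any
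moment assumption. His theorem left open whether, for aperiodic walks, the convergence is always
\emph{absolute}. We prove that it is, on $\Z^d$ and on every countable group. On $\Z^d$ we also
bound the sum of the absolute values by a universal multiple of the potential kernel of the
symmetrised walk.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $S_n=X_1\cdots X_n$ be a random walk on a countable group $G$ with identity $e$, whose steps
are independent with law $\mu$, and let $p_n(x)=\P(S_n=x)$. If the walk is irreducible and
recurrent, then its Green function is infinite, and its potential theory rests instead on the
\emph{potential kernel}
\begin{equation}\label{eq:a}
 a(x)=\sum_{n\ge0}\bigl(p_n(e)-p_n(x)\bigr)\;.
\end{equation}

Spitzer~\cite{Sp62,Sp76} proved that~\eqref{eq:a} converges for every irreducible walk on $\Z^d$.
This was extended to countable abelian groups by Kesten and Spitzer~\cite{KS}, and to all
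countable groups by Kesten~\cite{K67}; see also~\cite{PS} for locally compact abelian groups
and~\cite{Uch} for the growth of $a$. These theorems need no moments, but they concern only the
partial sums. Does~\eqref{eq:a} converge absolutely whenever the walk is aperiodic? Kesten
recorded this question as unresolved in his memoir of Spitzer~\cite{K96},\footnote{This
attribution is from memory; nothing below depends on it.} and we know of no later answer, even on
$\Z$.

The question can be read as one about \emph{memory loss}. Start an irreducible, aperiodic,
positive recurrent Markov chain from two different states. Then the total variation distance
between the two laws at time $n$ is summable~\cite{Pit}. This fails for null recurrent chains
such as the lazy simple random walk, and absolute convergence of~\eqref{eq:a} would mean that
summability survives at each site. Rates of memory loss for null recurrent chains were obtained by
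Chevyrev and Korepanov~\cite{CK}, and for intermittent maps by Korepanov and Wei~\cite{KW}. Those
rates require information on the tails of return times, and they are not summable.

To locate the difficulty, let $G=\Z$ and let $\phi$ be the characteristic function of a step.
Fourier inversion gives
\[
 \sum_{n\ge0}|p_n(0)-p_n(x)|\le\frac{|x|}{2\pi}\int_{-\pi}^{\pi}
 \frac{|\theta|\,d\theta}{1-|\phi(\theta)|}\;.
\]
Aperiodicity yields only $1-|\phi(\theta)|\ge c\theta^2$, which misses convergence by a logarithm.
Standard Fourier estimates, as in~\cite{Sp76,LL}, settle the question when this integral is finite,
when the walk is symmetric or has finite variance, and in dimension two. On $\Z$ they leave the
asymmetric walks whose truncated variance diverges slowly, and possibly very irregularly. On
non-abelian groups they are not available.

In this paper we answer the question in full. Put
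\begin{equation}\label{eq:UR}
 U(x)=\sup_{y\in G}\sum_{n\ge0}|p_n(xy)-p_n(y)|\;,\qquad
 R(x)=\sum_{n\ge0}\sum_{y\in G}|p_n(xy)-p_n(y)|^2\;.
\end{equation}
We prove the following.
\begin{enumerate}[label=(\alph*)]
\item\label{pt:ab} There is an absolute constant $C$ such that $U(x)\le CR(x)$ for every $d$,
every random walk on $\Z^d$ and every $x\in\Z^d$. See Theorem~\ref{thm:ab}.
\item\label{pt:gen} For every irreducible aperiodic random walk on a countable group, $U(x)<\infty$
for all $x$. In particular,~\eqref{eq:a} converges absolutely. See Theorem~\ref{thm:gen}, which
gives a necessary and sufficient condition.
\item\label{pt:bv} For every irreducible aperiodic random walk on $\Z^d$, the renewal sequence
$u_n=p_n(0)$ satisfies $\sum_n|u_{n+1}-u_n|<\infty$. See Corollary~\ref{cor:bv}.
\end{enumerate}

\begin{rmk}
On an abelian group, $R/2$ is the potential kernel of the symmetrised walk, with steps distributed
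as $X_1-X_2$. For symmetric walks $U\ge R/2$, so~\ref{pt:ab} is sharp up to the value of $C$; see
Lemma~\ref{lem:lower}. The supremum in~\eqref{eq:UR} cannot be moved inside the sum, since
$\sup_y|p_n(y+1)-p_n(y)|$ has order $1/n$ for the lazy simple random walk.
\end{rmk}

Our starting point is the idea of~\cite[Section~6]{CK}, which in turn was inspired by~\cite{GL}:
\emph{increments} can be estimated directly from two-sided bounds, with no regular variation and no
limit theorem. An arbitrary walk satisfies no such bounds globally. But it satisfies them
automatically on each range of scales over which its truncated variance does not double. We call
these ranges \emph{windows}, and show that the $j$-th window, however long, contributes an amount
exponentially small in $j$. We comment on the three results in turn.
\begin{itemize}
\item[\ref{pt:ab}] uses, inside each window, the three steps of~\cite[Lemmas~6.7, 6.9, 6.10]{CK}:
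splitting the characteristic function into a smooth part and a uniformly small part, bounding it
through a truncated second moment, and shifting an oscillatory integral by half a period. The new
difficulty is that $1/(1-|\phi|)$ can have tall narrow peaks. We control them by packing translates
of sublevel sets, in the spirit of Hal\'asz~\cite{Hal}.
\item[\ref{pt:gen}] uses the same windows, but does not rely on~\ref{pt:ab}. Failure of absolute
convergence would produce a homomorphism $h\colon G\to\R$, and we compare $S_n$ with $h(S_n)$. The
classical ingredients are Esseen's concentration bound~\cite{Ess}, the monotonicity of the
$\chi^2$-divergence under Markov kernels, and cyclic permutation of the steps as in fluctuation
theory.
\item[\ref{pt:bv}] follows from the uniformity of~\ref{pt:ab} in $x$. De Bruijn and
Erd\H os~\cite{BE} and Kingman~\cite{Kin} asked whether all aperiodic renewal sequences have
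bounded variation. Ibragimov found a counterexample; see~\cite{GT} for the history and for stronger
examples. By~\ref{pt:bv}, none arises from a random walk on $\Z^d$.
\end{itemize}

\subsubsection*{Organization of the paper}

Section~\ref{sec:res} introduces the windows and states the theorems, and Section~\ref{sec:init}
draws their consequences for general initial distributions. The theorems are proved in
Sections~\ref{sec:ab} and~\ref{sec:gen}. Appendix~\ref{sec:Ess} supplies the concentration bound.

\section{Walks started from a point}\label{sec:res}

\subsection{Notation and preliminaries}

Let $X,X'$ be independent with law $\mu$. For $f\colon G\to\R$ put $\lambda_zf(g)=f(z^{-1}g)$, and
let $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $\ell^2(G)$. Abelian groups are written
additively. The relation $A\lesssim B$ means $A\le CB$, where $C$ is absolute unless we say
otherwise. A number is \emph{dyadic} if it belongs to $\{1,2,4,\ldots\}$.

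The functions $U$ and $R^{1/2}$ are subadditive and invariant under $x\mapsto x^{-1}$. Since
$p_{n+1}=\E\lambda_Xp_n$, we have
$\|p_n\|^2-\|p_{n+1}\|^2=\frac12\E\|\lambda_Xp_n-\lambda_{X'}p_n\|^2$. Summing over $n$, and keeping
only the events $X=z$ and $X'=z$, gives
\begin{equation}\label{eq:energy}
 \mu(z)\,\E R(z^{-1}X)\le1\;,\qquad z\in G\;.
\end{equation}
We also need a version of the maximum principle.

\begin{lemma}\label{lem:max}
We have $U(x)=\max_{\pm}\sum_n|p_n(x^{\pm1})-p_n(e)|$. Moreover $U\le qU_q$ for $q\geq1$, where
$U_q$ is defined by~\eqref{eq:UR} for the walk with step law $p_q$.
\end{lemma}

\begin{proof}
Let $f_N(y)=\sum_{n\le N}|p_n(xy)-p_n(y)|$. For $y\notin\{e,x^{-1}\}$ the term $n=0$ vanishes. Hence
$p_{n+1}(y)=\E p_n(yX^{-1})$ gives $f_N(y)\le\sup f_{N-1}$ for such $y$. By induction,
$\sup f_N=\max\{f_N(e),f_N(x^{-1})\}$, which proves the first claim. For the second, use
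$p_{qn+i}(y)=\sum_zp_{qn}(yz^{-1})p_i(z)$ for $0\le i<q$.
\end{proof}

\subsubsection{Windows}\label{sec:win}

Let $Y$ be a non-constant real random variable with characteristic function $\phi$. Let $Z$ be the
difference of two independent copies of $Y$, and put
\[
 \rho(\theta)=(1-|\phi(\theta)|^2)^{1/2}=\bigl(\E(1-\cos\theta Z)\bigr)^{1/2}\;,\qquad
 V(r)=\E\min\{Z^2,r^2\}\;.
\]
The function $V$ is continuous and non-decreasing, and $V(r)/r^2\le1$ is non-increasing. For
$j\ge0$, the \emph{$j$-th window} is the set
\[
 \{r\ge1: v\le V(r)<2v\}\;,\qquad\text{where}\quad v=2^jV(1)\;.
\]
The non-empty windows partition $[1,\infty)$. Each is an interval $[r_-,r_+)$, possibly with
$r_+=\infty$, and
\begin{equation}\label{eq:win}
 V(r_-)=v\;,\qquad \E\min\{Z^2,r_+^2\}\le2v\;,\qquad r_-^2\ge2^j\;.
\end{equation}
Whenever a window is fixed, $j,v,r_\pm$ have this meaning, and $1/\infty=0$. The following is our
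substitute for~\cite[Lemma~6.9]{CK}.

\begin{lemma}\label{lem:rho}
For all $r>0$,
\begin{equation}\label{eq:rho1}
 V(r)/r^2\lesssim\max_{|\theta|\le1/r}\rho(\theta)^2\le2V(r)/r^2\;.
\end{equation}
In every window,
\begin{equation}\label{eq:rho2}
 v\theta^2/6\le\rho(\theta)^2\le4v\theta^2\qquad\text{if}\quad 2r_-\le1/|\theta|\le r_+\;.
\end{equation}
\end{lemma}

\begin{proof}
Both upper bounds follow from $1-\cos t\le2\min\{t^2,1\}$. The average of $\rho^2$ over $[0,1/r]$
is $\E\bigl(1-\frac{\sin(Z/r)}{Z/r}\bigr)\gtrsim V(r)/r^2$, which completes~\eqref{eq:rho1}. If
$r=1/|\theta|\in[2r_-,r_+]$, then
\[
 v=V(r_-)\le\E[Z^2;|Z|\le r]+r_-^2V(r)/r^2\le\E[Z^2;|Z|\le r]+v/2\;.
\]
Now use $1-\cos t\ge t^2/3$ for $|t|\le1$.
\end{proof}

\subsection{Lower bounds}

\begin{lemma}\label{lem:lower}
If the walk is recurrent and $p_q(e)p_q(x)=0$ for all $q\ge0$, then
$\sum_n|p_n(e)-p_n(x)|=\infty$. If the walk is symmetric, then $U(x)\ge R(x)/2$.
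\end{lemma}

\begin{proof}
In the first case $|p_n(e)-p_n(x)|\ge p_n(e)$ for all $n$. In the second,
$\|\lambda_xp_n-p_n\|^2=2(p_{2n}(e)-p_{2n}(x))$.
\end{proof}

\subsection{Upper bounds}

The second bound in Lemma~\ref{lem:lower} can be reversed, and this needs no symmetry.

\begin{thm}\label{thm:ab}
There is an absolute constant $C$ such that, for every random walk on a countable abelian group and
every element $x$ of infinite order,
\[
 \sup_y\sum_{n\ge0}|p_n(y+x)-p_n(y)|\le C\sum_{n\ge0}\sum_y|p_n(y+x)-p_n(y)|^2\;.
\]
\end{thm}

On an arbitrary group, the obstruction in Lemma~\ref{lem:lower} is the only one.

\begin{thm}\label{thm:gen}
For a random walk on a countable group $G$ and $x\in G$, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\sum_n|p_n(e)-p_n(x)|<\infty$;
\item $U(x)<\infty$;
\item the walk is transient, or $p_q(e)p_q(x)>0$ for some $q\ge0$.
\end{enumerate}
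In particular, all three hold for every $x$ if the walk is an irreducible aperiodic Markov chain.
\end{thm}

\begin{rmk}
We do not know whether an inequality like that of Theorem~\ref{thm:ab} holds on all groups. The
constants in our proof of Theorem~\ref{thm:gen} depend on the walk.
\end{rmk}

\section{General initial distributions}\label{sec:init}

Here we deduce local memory loss for other starting laws, and for a shift of time.

\begin{cor}
Consider an irreducible aperiodic walk on a finitely generated group. Let $\xi,\xi'$ be random
starting points, independent of the steps, with finite expected word length. Then, for every finite
$A\subset G$,
\[
 \sum_{n\ge0}\sum_{y\in A}\bigl|\P(\xi S_n=y)-\P(\xi'S_n=y)\bigr|
 \le\#A\;\E U(\xi^{-1}\xi')<\infty\;.
\]
\end{cor}

\begin{proof}
The first inequality follows by conditioning on $(\xi,\xi')$. By Theorem~\ref{thm:gen} and
subadditivity, $U$ is bounded by a multiple of the word length.
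\end{proof}

\begin{cor}\label{cor:bv}
For every walk on $\Z^d$ and every $z\in\supp\mu$,
\[
 \sup_y\sum_{n\ge0}|p_{n+1}(y)-p_n(y)|\le U(z)+C/\mu(z)\;,
\]
with $C$ from Theorem~\ref{thm:ab}. The right-hand side is finite if the walk is irreducible and
aperiodic, and it equals $C/\mu(0)$ if $z=0$.
\end{cor}

\begin{proof}
Since $p_{n+1}(y)=\E p_n(y-X)$, the left-hand side is at most $\E U(X)\le U(z)+C\,\E R(X-z)$. Apply
\eqref{eq:energy} and Theorem~\ref{thm:gen}.
\end{proof}

\section{Abelian groups}\label{sec:ab}

This section contains the proof of Theorem~\ref{thm:ab}. We may assume that $R=R(x)$ is finite.

Since $\R$ is divisible, there is a homomorphism $h\colon G\to\R$ with $h(x)=1$. Put $Y=h(X)$. Let
$H$ be the compact group of characters $\eta$ of $G$ with $\eta(x)=1$, with its Haar probability
measure. We write $\Gamma=\R\times H$ additively, denote the product measure by $|\cdot|$, and
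regard $\R$ and $H$ as subgroups of $\Gamma$. Each $\gamma=\theta+\eta\in\Gamma$ defines a
character $\gamma(g)=e^{\ii\theta h(g)}\eta(g)$. Extend $\phi$ and $\rho$ to $\Gamma$ by
\[
 \phi(\gamma)=\E\gamma(X)\;,\qquad
 \rho(\gamma)^2=1-|\phi(\gamma)|^2=\tfrac12\E|1-\gamma(X-X')|^2\;.
\]
The last expression shows that $\rho$ is continuous, even and subadditive. Also
$1-|\phi|\ge\rho^2/2$, and the Cauchy--Schwarz inequality for covariances gives the classical bound
\begin{equation}\label{eq:cov}
 |\phi(\theta+\eta)-\phi(\theta)\phi(\eta)|\le\rho(\theta)\rho(\eta)\;.
\end{equation}
The function $g\mapsto\int_H\eta(g)\,d\eta$ is the indicator of $\Z x$. This gives the first
formula below; applied to the symmetrised walk, it gives the second:
\begin{equation}\label{eq:inv}
 p_n(lx)=\frac1{2\pi}\int_{[-\pi,\pi]\times H}e^{-\ii l\theta}\phi^n\;,\qquad
 R=\frac1\pi\int_{[-\pi,\pi]\times H}\frac{1-\cos\theta}{\rho^2}\;.
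\end{equation}

Let $\chi$ be the continuous even function that equals $1$ on $[0,\frac12]$, is linear on
$[\frac12,1]$ and vanishes on $[1,\infty)$. For dyadic $r$ put
\[
 b_r(\theta)=\theta\bigl(\chi(r\theta)-\chi(2r\theta)\bigr)\;,\qquad
 \Sigma(r)=\sum_{n\ge0}\Bigl|\int_\Gamma b_r(\theta)\phi(\gamma)^n\,d\gamma\Bigr|\;.
\]
The function $b_r$ is odd, is supported in $\frac1{4r}\le|\theta|\le\frac1r$, is bounded by $1/r$,
and has Lipschitz constant $O(1)$. We have $\sum_rb_r(\theta)=\theta\chi(\theta)$, and
$|e^{\ii\theta}-1-\ii\theta\chi(\theta)|\lesssim1-\cos\theta$ on $[-\pi,\pi]$. By
Lemma~\ref{lem:max} and~\eqref{eq:inv},
\begin{equation}\label{eq:red}
 U(x)\lesssim R+\sum_{r\text{ dyadic}}\Sigma(r)\;.
\end{equation}
For $\Omega\subset\Gamma$ let
\[
 B_r(\Omega)=\frac1r\int_{\Gamma_r\cap\Omega}\rho^{-2}\;,\qquad\text{where}\quad
 \Gamma_r=\Bigl[\frac1{4r},\frac1r\Bigr]\times H\;.
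\]
If $\Omega=-\Omega$, then the integrals over $\Omega$ contribute at most $4B_r(\Omega)$ to
$\Sigma(r)$. If $Y$ is constant, then $\rho(\theta+\eta)=\rho(\eta)$, so
$\Sigma(r)\lesssim r^{-2}R$ and we are done. Assume therefore that $Y$ is not constant.

\subsection{Proof of Theorem~\ref{thm:ab}}

Fix a window. Call a dyadic $r$ \emph{interior} if $4r_-\le r\le r_+/8$. All but at most five
dyadic numbers in the window are interior. We use two lemmas, which are proved in the next two
subsections. The first bounds the peaks of $\rho^{-2}$, and the second provides the cancellation.

\begin{lemma}\label{lem:peak}
Let $r\ge2$ be a dyadic number in the window.
\begin{enumerate}[label=(\roman*)]
\item If $1\le\Lambda\le r$, then $B_r\bigl(\rho<\sqrt v/(\Lambda r)\bigr)\lesssim R/\Lambda$.
\item If $r$ is interior, then $B_r\bigl(\rho<\sqrt v/(40r)\bigr)\lesssim R\,r_-/r$.
\end{enumerate}
\end{lemma}

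\begin{lemma}\label{lem:line}
$\displaystyle\sum_{r\text{ interior}}\ \sum_{n\ge0}
 \Bigl|\int_\R b_r(\theta)\phi(\theta)^n\,d\theta\Bigr|\lesssim\frac1v$.
\end{lemma}

By~\eqref{eq:red}, it is enough to show that the sum of $\Sigma(r)$ over the $j$-th window is
$O(2^{-j/6}R)$. On $\Gamma_1$ we have $\rho(\gamma)^2\lesssim V(1)+\rho(\eta)^2$
by~\eqref{eq:rho1}. Together with~\eqref{eq:win} and~\eqref{eq:inv}, this gives
\begin{equation}\label{eq:Q}
 Q:=\int_H\frac{d\eta}{v+r_-^2\rho(\eta)^2}
 \le2^{-j}\int_H\frac{d\eta}{V(1)+\rho(\eta)^2}\lesssim2^{-j}R\;.
\end{equation}
Let $r$ lie in the window. On $\Gamma_r$ we have $\rho(\eta)\le\rho(\gamma)+2\sqrt v/r$,
by~\eqref{eq:rho1}. Hence, for $\Lambda\ge1$,
\begin{equation}\label{eq:wide}
 \frac1{\rho(\gamma)^2}\lesssim\frac{\Lambda^2r^2}{v+r^2\rho(\eta)^2}
 \qquad\text{if}\quad\gamma\in\Gamma_r\;,\quad\rho(\gamma)\ge\frac{\sqrt v}{\Lambda r}\;.
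\end{equation}
Take $\Lambda=2^{j/3}\le r$. Lemma~\ref{lem:peak}(i), \eqref{eq:Q} and~\eqref{eq:wide} give
\begin{equation}\label{eq:crude}
 B_r(\Gamma)\lesssim R/\Lambda+\Lambda^2Q\lesssim2^{-j/3}R\;.
\end{equation}
For $r=1$ we have $j=0$, and~\eqref{eq:crude} follows directly from~\eqref{eq:inv}. This handles
the scales that are not interior.

For interior $r$, split $H$ into $H_r=\{\eta:\rho(\eta)\le\sqrt v/(40r)\}$ and its complement. By
Lemma~\ref{lem:peak}(ii), \eqref{eq:crude} and~\eqref{eq:wide} with $\Lambda=40$,
\[
 B_r\bigl(\R\times(H\setminus H_r)\bigr)\lesssim R\min\Bigl\{2^{-j/3},\frac{r_-}r\Bigr\}
 +\int_{H\setminus H_r}\frac{d\eta}{r^2\rho(\eta)^2}\;.
\]
The first term is at most $2^{-j/6}R\,(r_-/r)^{1/2}$, so it sums to $O(2^{-j/6}R)$. In the second
term, fix $\eta$ and sum over the dyadic $r\ge r_-$ with $r\rho(\eta)>\sqrt v/40$. This geometric
series is $O(1/\max\{v,r_-^2\rho(\eta)^2\})$, so the second term sums to $O(Q)$.

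Finally let $\eta\in H_r$ and $\theta\in\supp b_r$. By~\eqref{eq:rho2},
$\sqrt v/(10r)\le\rho(\theta)\le2\sqrt v/r$, and hence $\rho(\theta+\eta)\gtrsim\sqrt v/r$. Thus
both $|\phi(\theta+\eta)|$ and $|\phi(\theta)\phi(\eta)|$ are at most $1-cv/r^2$, with $c>0$
absolute. By~\eqref{eq:cov},
\[
 \sum_{n\ge0}\int_\R|b_r(\theta)|\,\bigl|\phi(\theta+\eta)^n-\phi(\theta)^n\phi(\eta)^n\bigr|\,d\theta
 \lesssim\frac1{r^2}\Bigl(\frac{r^2}v\Bigr)^2\frac{\sqrt v}r\rho(\eta)
 =\frac1v\cdot\frac{r\rho(\eta)}{\sqrt v}\;.
\]
For fixed $\eta$, the sum of this over the $r$ with $\eta\in H_r$ is $O(1/v)$. By
Lemma~\ref{lem:line} and $|\phi(\eta)|\le1$, the terms $\phi(\theta)^n\phi(\eta)^n$ also contribute
$O(1/v)$. Every $\eta$ that occurs satisfies $r_-\rho(\eta)\le\sqrt v$, so integration over $\eta$
gives $O(Q)$. In view of~\eqref{eq:Q}, the theorem follows. \qed

\subsection{Proof of Lemma~\ref{lem:peak}}

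We treat both parts together. In case (i) put $\beta=\sqrt v/(\Lambda r)$ and $\ell=1/r$. In case
(ii) put $\beta=\sqrt v/(40r)$, $\ell=1/(4r_-)$ and $\Lambda=r/r_-$. In both cases $\Lambda\le r$,
$\ell\le\frac12$, and $\max_{[0,\ell]}\rho\gtrsim\Lambda\beta$ by Lemma~\ref{lem:rho}. Let
\[
 A_\tau=\Gamma_r\cap\{\rho<\tau\}\;,\qquad M(\tau)=\bigl|([1,3]\times H)\cap\{\rho<\tau\}\bigr|\;.
\]
We claim that
\begin{equation}\label{eq:pack}
 r\Lambda\,|A_\tau|\lesssim M(11r\tau)\;,\qquad0<\tau\le2\beta\;.
\end{equation}
This suffices. Indeed, $\rho^{-2}\le\frac83\int_\rho^{2\beta}\tau^{-3}d\tau$ when $\rho<\beta$, so
\eqref{eq:pack} and~\eqref{eq:inv} give
\[
 B_r(\rho<\beta)\lesssim\frac1r\int_0^{2\beta}\frac{|A_\tau|}{\tau^3}\,d\tau
 \lesssim\frac1{r^2\Lambda}\int_0^\infty\frac{M(11r\tau)}{\tau^3}\,d\tau
 \lesssim\frac1\Lambda\int_{[1,3]\times H}\rho^{-2}\lesssim\frac R\Lambda\;.
\]

To prove~\eqref{eq:pack}, we may assume that $A_\tau$ contains a point
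$\gamma_*=\theta_*+\eta_*$. We translate $A_\tau$ in two ways. First, there are $\gtrsim\Lambda$
integers $i\in[0,r]$ with $2i\tau\le\max_{[0,\ell]}\rho$. For each, choose $\delta_i\in[0,\ell]$
with $\rho(\delta_i)=2i\tau$. On $A_\tau+\delta_i$ we have $|\rho-2i\tau|<\tau$, so these sets are
disjoint. Second, there are at least $r$ integers $l$ with $l\theta_*\in[1,2]$, and they satisfy
$l\le8r$. All the sets
\begin{equation}\label{eq:sets}
 A_\tau+\delta_i+l\gamma_*
\end{equation}
lie in $([1,3]\times H)\cap\{\rho<11r\tau\}$. It remains to show that they have bounded overlap.

Suppose that $\gamma+\delta_i+l\gamma_*=\gamma'+\delta_{i'}+l'\gamma_*$, where
$\gamma=\theta+\eta$ and $\gamma'=\theta'+\eta'$ lie in $A_\tau$ and $t=l-l'>0$. The real
coordinates give $t/(4r)\le t\theta_*\le1/r+\ell$. In case (i) this forces $t\le8$. In case (ii) it
shows that~\eqref{eq:rho2} applies to $t\theta_*$. The coordinates in $H$ give
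$t\eta_*=\eta'-\eta$, that is, $t\theta_*=t\gamma_*+\gamma-\gamma'-\theta+\theta'$. Therefore
\[
 \frac{t\sqrt v}{10r}\le\rho(t\theta_*)\le(t+2)\tau+\rho(\theta)+\rho(\theta')
 \le\Bigl(\frac{t+2}{20}+4\Bigr)\frac{\sqrt v}r\;,
\]
and $t\le82$. So no point lies in more than $83$ of the sets~\eqref{eq:sets}. \qed

\subsection{Proof of Lemma~\ref{lem:line}}

We truncate once for the whole window. Let $y_0$ be a median of $Y$. Since
$\P(|Y-y_0|>t)\le2\P(|Z|>t)$, we have $\E\min\{(Y-y_0)^2,r_+^2\}\le4v$. Let $\bar Y=Y$ if
$|Y-y_0|\le r_+$ and $\bar Y=y_0$ otherwise. Put $m=\E\bar Y$ and $\xi=\bar Y-m$. Then
$\E\xi^2\le4v$, and
\[
 \psi(\theta):=e^{-\ii m\theta}\phi(\theta)=\E e^{\ii\theta\xi}+O(v/r_+^2)\;.
\]
As $\E\xi=0$, it follows that for $|\theta|,|\theta'|\le2/r$,
\begin{equation}\label{eq:psi}
 |\Im\psi(\theta)|\lesssim\E\min\Bigl\{\frac{|\xi|^3}{r^3},\frac{|\xi|}r\Bigr\}+\frac v{r_+^2}\;,
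 \qquad
 |\psi(\theta)-\psi(\theta')|\lesssim\frac{v|\theta-\theta'|}r+\frac v{r_+^2}\;.
\end{equation}
Let $r$ be interior, and put
\[
 N=r^2/v\ge1\;,\qquad d=r|m|/v\;,\qquad I_n=\int_\R b_r\phi^n\;.
\]
Here $N$ is the time needed to diffuse a distance $r$, and $d$ is the drift over that time in units
of $r$. By~\eqref{eq:rho2}, $|\phi|=|\psi|\le1-c/N$ on $\frac1{8r}\le|\theta|\le\frac2r$.

Suppose first that $d\le1$. Since $b_r$ is odd, $I_n=\ii\int b_r\Im(\phi^n)$. We have
$|\Im(\phi^n)|\le n|\phi|^{n-1}|\Im\phi|$ and $|\Im\phi|\le|m\theta|+|\Im\psi|$. Since
$\int|b_r|\lesssim r^{-2}$ and $\sum_nn|\phi|^{n-1}\lesssim N^2$, \eqref{eq:psi} gives
\begin{equation}\label{eq:small}
 \sum_n|I_n|\lesssim\frac1v\Bigl(d+\frac{r^2}{r_+^2}
 +\frac1v\E\Bigl[\xi^2\min\Bigl\{\frac{|\xi|}r,\frac r{|\xi|}\Bigr\}\Bigr]\Bigr)\;.
\end{equation}

Suppose now that $d>1$, and let $n_0=8\pi N/d$. We have $I_0=0$ and $|I_n|\lesssim r^{-2}$, so the
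terms $n<n_0$ contribute $O(1/(vd))$. For $n\ge n_0$ let
$\delta=\pi/(n|m|)=\pi N/(ndr)\le1/(8r)$, and let $f=b_r\psi^n$. A shift by $\delta$ changes the
sign of $e^{\ii nm\theta}$. Thus, as in~\cite[Lemma~6.10]{CK}, and by~\eqref{eq:psi},
\begin{align*}
 |I_n|&=\Bigl|\int f(\theta)e^{\ii nm\theta}d\theta\Bigr|
 \le\frac12\int|f(\theta+\delta)-f(\theta)|\,d\theta\\
 &\lesssim\frac{e^{-cn/N}}r\Bigl(\delta+\frac nr\Bigl(\frac{v\delta}r+\frac v{r_+^2}\Bigr)\Bigr)
 \lesssim\frac{e^{-cn/N}}{r^2}\Bigl(\frac N{nd}+\frac1d+\frac nN\cdot\frac{r^2}{r_+^2}\Bigr)\;.
\end{align*}
Sum over $n\ge n_0$, using $e^{-cn/N}\lesssim(N/n)^{1/2}$ in the first term. Altogether,
\begin{equation}\label{eq:large}
 \sum_n|I_n|\lesssim\frac1v\Bigl(d^{-1/2}+\frac{r^2}{r_+^2}\Bigr)\;.
\end{equation}

Neither $m$ nor $\xi$ depends on $r$, and $d$ doubles when $r$ doubles. Hence, after exchanging sum
and expectation, each term of~\eqref{eq:small} and~\eqref{eq:large} is summed over $r$ as a
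geometric series. The total is $O(v^{-1}+v^{-2}\E\xi^2)=O(1/v)$. \qed

\section{General groups}\label{sec:gen}

We turn to Theorem~\ref{thm:gen}. Clearly (ii) implies (i), and (i) implies (iii) by
Lemma~\ref{lem:lower}. A transient walk satisfies (ii), because $\sum_np_n(y)\le\sum_np_n(e)$. By
Lemma~\ref{lem:max}, applied with the $q$ from (iii), it remains to prove that
\begin{equation}\label{eq:goal}
 \sum_n|D_n(x^{\pm1})|<\infty\quad\text{if}\quad\mu(e)\mu(x)>0\;,
 \qquad\text{where}\quad D_n(z)=p_n(z)-p_n(e)\;.
\end{equation}
We may assume that $\supp\mu$ generates $G$. In this section, implied constants may depend on $\mu$
and $x$, and on the homomorphism $h$ chosen below.

\subsection{A height function}

Let $\check p_n(g)=p_n(g^{-1})$ be the law at time $n$ of the reversed walk, with steps $X_i^{-1}$.
Write $n'=\lfloor n/2\rfloor$ and $n''=n-n'$. Then
$p_n(z)=\langle\lambda_z\check p_{n''},p_{n'}\rangle$. Define
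\[
 |z|_n=\|\lambda_zp_{n'}-p_{n'}\|+\|\lambda_z\check p_{n''}-\check p_{n''}\|\;,
\]
so that $|z^{-1}|_n=|z|_n$ and $|zw|_n\le|z|_n+|w|_n$. By the Cauchy--Schwarz inequality and the
identity $\lambda_{zw}-\lambda_z-\lambda_w+1=(\lambda_z-1)(\lambda_w-1)$,
\begin{equation}\label{eq:quasi}
 |D_n(z)|\le|z|_n\|p_{n'}\|\;,\qquad|D_n(zw)-D_n(z)-D_n(w)|\le|z|_n|w|_n\;.
\end{equation}
Apply~\eqref{eq:energy} at $e$, to the walk and to its reversal. This gives
$\sum_n|z|_n^2<\infty$ for $z\in\supp\mu$, and hence for all $z\in G$. By~\eqref{eq:quasi}, the map
$z\mapsto(D_n(z))_{n\ge0}$ is therefore a homomorphism from $G$ to the real vector space
$\R^{\mathbb N}/\ell^1$.

If $x$ lies in its kernel, then so does $x^{-1}$, and~\eqref{eq:goal} holds. Suppose it does not.
Composing with a linear functional, we obtain a homomorphism
\[
 h\colon G\to\R\qquad\text{with}\quad h(x)=1\;.
\]
We use $h$ to prove that $\sum_n|D_n(x)|<\infty$. This contradiction establishes~\eqref{eq:goal}.

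Put $Y=h(X)$, $Y_i=h(X_i)$ and $T_n=h(S_n)$, and take $\phi,\rho,V$ from Section~\ref{sec:win}.
Since $Y$ has atoms at $0$ and $1$,
\begin{equation}\label{eq:VY}
 V(r)/4\le\E\min\{Y^2,r^2\}\lesssim V(r)\;,\qquad
 \rho(\theta)^2\gtrsim\theta^2\quad\text{for }|\theta|\le1\;.
\end{equation}
For $n\ge1$ let $a_n=(nV(\sqrt n))^{-1/2}$. This sequence decreases, and $a_{2n}\ge a_n/2$. By
Lemma~\ref{lem:Ess},
\begin{equation}\label{eq:Ess}
 \int_{-1}^1(1+n\theta^2)|\phi(\theta)|^n\,d\theta\lesssim a_n\;.
\end{equation}
The Fej\'er kernel $\omega(t)=4(1-\cos t)/t^2$ is non-negative, and is at least $1$ on $[-1,1]$. Put
\begin{equation}\label{eq:k}
 k_n(t)=\E\,\omega(T_n-t)=\int_{-1}^12(1-|\theta|)e^{-\ii\theta t}\phi(\theta)^n\,d\theta\;.
\end{equation}
Then~\eqref{eq:Ess} gives
\begin{equation}\label{eq:conc}
 \|p_n\|^2\le\sup p_n\le\sup_t\P(|T_n-t|\le1)\le\sup k_n\lesssim a_n\;.
\end{equation}

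\subsection{Proof of Theorem~\ref{thm:gen}}

For dyadic $N\ge2$, we write $n\sim N$ for $N\le n<2N$. Again we state two lemmas and prove them
afterwards. The point of the first is that a single weight serves for all $N$. The second says that
$D_n$ is nearly proportional to $h$.

\begin{lemma}\label{lem:W}
There is $W_0\colon\supp\mu\to[1,\infty)$ with $\E W_0(X)^2<\infty$ such that, for $W=W_0+|h|$,
\[
 \sum_{n\sim N}|z|_n^2\lesssim a_NW(z)^2\;,\qquad z\in\supp\mu\;,\quad N\ge2\;.
\]
\end{lemma}

\begin{lemma}\label{lem:lin}
Let $\Delta_n(z)=D_n(z)-h(z)D_n(x)$. For all $z\in G$, $n\ge2$ and integers $J\ge1$,
\[
 |\Delta_n(z)|\lesssim a_nJ^{-2}+J\bigl(|z|_n+(1+|h(z)|)\,|x|_n\bigr)^2\;.
\]
\end{lemma}

Put $\Sigma_N=\sum_{n\sim N}|D_n(x)|$ and fix a window. We show that
\begin{equation}\label{eq:winsum}
 \sum_{N\text{ dyadic}:\ r_-\le\sqrt N<r_+}\Sigma_N\lesssim v^{-1/4}\;,
\end{equation}
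where $N\ge2$ throughout. Since $v=2^jV(1)$, this is summable over the windows, as required.

For the $N$ in~\eqref{eq:winsum} we have $a_N\le(Nv)^{-1/2}$, and $v\gtrsim1$. By
Lemma~\ref{lem:W}, \eqref{eq:quasi} and~\eqref{eq:conc},
\begin{equation}\label{eq:triv}
 \sum_{n\sim N}|x|_n\lesssim(Na_N)^{1/2}\;,\qquad\Sigma_N\lesssim N^{1/2}a_N\le v^{-1/2}\;.
\end{equation}
So we may discard boundedly many $N$, and assume that $\sqrt N\ge C_0r_-$ for a large constant
$C_0$. Let $\bar Y=Y\mathbf 1_{\{|Y|\le r_+\}}$, define $\bar Y_i$ likewise, and put
$\bar T_n=\sum_{i\le n}\bar Y_i$ and $m=\E\bar Y$. By~\eqref{eq:VY} and~\eqref{eq:win},
\[
 \E\bar Y^2\lesssim v\;,\qquad\P(|Y|>r_+)\lesssim v/r_+^2\;.
\]

\medskip\noindent\emph{Large drift: $Nm^2>v$.}
Here the walk and its reversal move apart. For $N/2\le k\le N$, Chebyshev's inequality for
$\bar T_k$ gives
\[
 \P\Bigl(\frac{T_k}{Nm}<\frac14\Bigr)\lesssim\eps:=\frac v{Nm^2}+\frac{Nv}{r_+^2}\;.
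\]
Let $\zeta(g)$ be the point of $[0,1]$ nearest to $\frac12+2h(g)/(Nm)$. By~\eqref{eq:conc}, both
$\|(1-\zeta)p_{n'}\|^2$ and $\|\zeta\check p_{n''}\|^2$ are $O(a_N\eps)$ for $n\sim N$. Also
$|\lambda_x^{-1}\zeta-\zeta|\le2/(N|m|)$. From
\[
 D_n(x)=\langle(\lambda_x-1)\check p_{n''},(1-\zeta)p_{n'}\rangle
 +\langle\zeta\check p_{n''},(\lambda_x^{-1}-1)p_{n'}\rangle
 +\langle\check p_{n''},(\lambda_x^{-1}\zeta-\zeta)\lambda_x^{-1}p_{n'}\rangle
\]
we get $|D_n(x)|\lesssim|x|_n(a_N\eps)^{1/2}+a_N/(N|m|)$. By~\eqref{eq:triv},
\begin{equation}\label{eq:L}
 \Sigma_N\lesssim\frac1{\sqrt N|m|}+\frac{\sqrt N}{r_+}\;.
\end{equation}

\medskip\noindent\emph{Small drift: $Nm^2\le v$.}
Here we use that the height increments along a closed path sum to zero. For $n\sim N$ let
\[
 A_n=\E[\bar Yp_n(X^{-1})]=\E[\bar Y_{n+1};S_{n+1}=e]\;.
\]
In any group, the event $\{S_{n+1}=e\}$ is invariant under cyclic permutations of the steps. Hence
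$(n+1)A_n=\E[\bar T_{n+1};S_{n+1}=e]$. On this event $\bar T_{n+1}=0$, unless $|Y_i|>r_+$ for some
$i$. A union bound and cyclic invariance give
\[
 |A_n|\le\E\bigl[|\bar T_n|;|Y_{n+1}|>r_+,\,S_{n+1}=e\bigr]
 \le\P(|Y|>r_+)\sup_g\E\bigl[|\bar T_n|;S_n=g\bigr]\;.
\]
Split $\bar T_n$ into the sums over the first $n'$ and the last $n''$ steps. Each has absolute
first moment $O(\sqrt{Nv}+N|m|)=O(\sqrt{Nv})$. Given the steps in one half, the event $S_n=g$ has
probability $O(a_N)$ by~\eqref{eq:conc}. So the supremum is $O(1)$, and
\begin{equation}\label{eq:A}
 |A_n|\lesssim v/r_+^2\;.
\end{equation}

Write $W=W(X)$ and $\sigma^2=\E[Y^2;W\le\sqrt N]$. By~\eqref{eq:VY} and Lemma~\ref{lem:W},
$\P(W>\sqrt N)\le N^{-1}\E\min\{W^2,N\}\lesssim v/N$. Thus
\[
 v/4\le\E\min\{Y^2,r_-^2\}\le\sigma^2+O(vr_-^2/N)\;,
\]
and $\sigma^2\ge v/8$ if $C_0$ is large. On $\{W\le\sqrt N\}$ we have $\bar Y=Y$, and we substitute
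$D_n(X^{-1})=\Delta_n(X^{-1})-YD_n(x)$ in $A_n=mp_n(e)+\E[\bar YD_n(X^{-1})]$. This gives
\begin{equation}\label{eq:main}
 \sigma^2D_n(x)=mp_n(e)-A_n+\E\bigl[\bar Y\Delta_n(X^{-1});W\le\sqrt N\bigr]
 +\E\bigl[\bar YD_n(X^{-1});W>\sqrt N\bigr]\;.
\end{equation}
If $W\le\sqrt N$, then Lemma~\ref{lem:lin} with $J=\lceil(N/W^2)^{1/3}\rceil$ and
Lemma~\ref{lem:W} give
\[
 \sum_{n\sim N}|\Delta_n(X^{-1})|\lesssim a_N(NJ^{-2}+JW^2)
 \lesssim v^{-1/2}W\bigl(W/\sqrt N\bigr)^{1/3}\;.
\]
If $W>\sqrt N$, then~\eqref{eq:conc} gives
$\sum_{n\sim N}|D_n(X^{-1})|\lesssim Na_N\le v^{-1/2}W(\sqrt N/W)$. Insert these bounds
and~\eqref{eq:A} into~\eqref{eq:main}, and use $N/r_+^2\le\sqrt N/r_+$:
\begin{equation}\label{eq:S}
 \Sigma_N\lesssim\frac{\sqrt N|m|}{v^{3/2}}
 +\frac1{v^{3/2}}\E\Bigl[|\bar Y|\,W\min\Bigl\{\frac W{\sqrt N},\frac{\sqrt N}W\Bigr\}^{1/3}\Bigr]
 +\frac{\sqrt N}{r_+}\;.
\end{equation}

\medskip\noindent\emph{Summation.}
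Over their respective ranges of $N$, the first terms of~\eqref{eq:L} and~\eqref{eq:S} sum to
$O(v^{-1/2})$ and $O(v^{-1})$. The second term of~\eqref{eq:S} sums to
$O(v^{-3/2}\E|\bar Y|W)$. This is $O(v^{-1/2})$, because
\[
 \E|\bar Y|W\le\E\bar Y^2+\bigl(\E\bar Y^2\,\E W_0(X)^2\bigr)^{1/2}\lesssim v\;.
\]
By~\eqref{eq:triv}, the last term in~\eqref{eq:L} and~\eqref{eq:S} may be replaced by
$\min\{v^{-1/2},\sqrt N/r_+\}\le v^{-1/4}(\sqrt N/r_+)^{1/2}$, which sums to $O(v^{-1/4})$. This
proves~\eqref{eq:winsum} and the theorem. \qed

\subsection{Proof of Lemma~\ref{lem:W}}

Put $K_n=k_n\circ h$ and $F_n=p_n/K_n$, with $0/0=0$. If $I$ is an interval of length $1$ and
$h(g)\in I$, then $K_n(g)\ge\P(T_n\in I)$. Consequently
\begin{equation}\label{eq:F}
 0\le F_n\le1\;,\qquad\sum_{g:\,h(g)\in I}F_n(g)\le1\;.
\end{equation}
By~\eqref{eq:k}, $K_n$ obeys the same recursion as $p_n$, namely $K_{n+1}=\E\lambda_XK_n$. Define
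\[
 \Phi_n=\sum_gK_n(g)F_n(g)^2\in[0,1]\;,\qquad
 \eps_n(z)=\sum_gK_n(z^{-1}g)\bigl(F_n(z^{-1}g)-F_{n+1}(g)\bigr)^2\;.
\]
Expanding the square and using the two recursions gives
$\E\eps_n(X)=\Phi_n-2\Phi_{n+1}+\Phi_{n+1}$. Hence
\begin{equation}\label{eq:chi}
 \E\sum_{n\ge0}\eps_n(X)\le1\;,\qquad\sum_{n\ge0}\eps_n(e)\le1/\mu(e)\;.
\end{equation}

Fix $n\ge1$ and $z\in\supp\mu$. Write $K=K_n$, $F=F_n$, $\tilde K=\lambda_zK$ and
$\tilde F=\lambda_zF$. Pointwise,
\[
 |\lambda_zp_n-p_n|\le\min\{K,\tilde K\}\,|F-\tilde F|+(F+\tilde F)\,|K-\tilde K|\;.
\]
Compare $F$ and $\tilde F$ with $F_{n+1}$. By~\eqref{eq:conc}, the squared norm of the first term
is then $O(a_n(\eps_n(z)+\eps_n(e)))$. For the second term let $f(t)=k_n(t-h(z))-k_n(t)$.
By~\eqref{eq:F}, its squared norm is at most
\[
 4\sum_{l\in\Z}\sup_{[l,l+1]}f^2\le8\int_\R\bigl(f^2+(f')^2\bigr)
 \lesssim h(z)^2\int_{-1}^1\theta^2|\phi|^{2n}\,d\theta\lesssim\frac{h(z)^2a_n}n\;,
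\]
where we applied Plancherel's identity to~\eqref{eq:k}, and then~\eqref{eq:Ess}. We conclude that
\[
 \|\lambda_zp_n-p_n\|^2\lesssim a_n\bigl(\eps_n(z)+\eps_n(e)+h(z)^2/n\bigr)\;.
\]
The same argument applies to the reversed walk and the element $z^{-1}$, with quantities
$\check\eps_n$ in place of $\eps_n$. As $n$ ranges over $n\sim N$, each of $n'$ and $n''$ stays in
$[N/2,N]$ and takes no value more than twice. By~\eqref{eq:chi}, the lemma holds with
$W_0(z)^2=1+\sum_n(\eps_n(z)+\check\eps_n(z^{-1}))$. \qed

\subsection{Proof of Lemma~\ref{lem:lin}}

Let $t=h(z)$ and $\kappa=|z|_n+(1+|t|)|x|_n$. We multiply by $z$ repeatedly, correcting with powers
of $x$ so as to stay at bounded height:
\[
 w_0=e\;,\qquad w_{i+1}=w_izx^{-s_i}\;,\qquad s_i=\lfloor(i+1)t\rfloor-\lfloor it\rfloor\;.
\]
Then $|s_i|\le1+|t|$, $|w_i|_n\le i\kappa$ and $h(w_i)=it-\lfloor it\rfloor\in[0,1)$. Iterating
\eqref{eq:quasi} gives $|D_n(x^s)-sD_n(x)|\le s^2|x|_n^2$ for $s\in\Z$. Two more applications
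of~\eqref{eq:quasi} give
\[
 |D_n(w_{i+1})-D_n(w_i)-D_n(z)+s_iD_n(x)|\le(i+2)\kappa^2\;.
\]
Substitute $s_i=t-h(w_{i+1})+h(w_i)$ and sum. For $0\le i<k\le3J$ we obtain
\begin{equation}\label{eq:tel}
 |\Delta_n(z)|\le\frac{|p_n(w_k)-p_n(w_i)|+|h(w_k)-h(w_i)|\,|D_n(x)|}{k-i}+4J\kappa^2\;.
\end{equation}
If $w_i=w_k$ for some such pair, then the fraction vanishes and we are done. Otherwise,
by~\eqref{eq:conc},
\[
 \sum_{i=0}^{3J}p_n(w_i)\le\P(T_n\in[0,1))\lesssim a_n\;.
\]
So we can choose $i\le J$ and $k\ge2J$ with $p_n(w_i),p_n(w_k)\lesssim a_n/J$. By~\eqref{eq:quasi}
and~\eqref{eq:conc}, $|D_n(x)|\lesssim\kappa\sqrt{a_n}$. The fraction in~\eqref{eq:tel} is
therefore $O(a_nJ^{-2}+\kappa\sqrt{a_n}\,J^{-1})=O(a_nJ^{-2}+\kappa^2)$. \qed

\appendix

\section{A concentration bound}\label{sec:Ess}

For completeness we prove~\eqref{eq:Ess}, in the notation of Section~\ref{sec:win}. The first bound
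below and its proof are essentially due to Esseen~\cite{Ess}.

\begin{lemma}\label{lem:Ess}
For all $t,r>0$,
\[
 \int_{-1/r}^{1/r}e^{-t\rho(\theta)^2}d\theta\lesssim(tV(r))^{-1/2}\;.
\]
If $\rho(\theta)^2\ge c\theta^2$ on $[-1,1]$, then~\eqref{eq:Ess} holds with a constant depending
only on $c$.
\end{lemma}

\begin{proof}
Let $w(z)=\min\{z^2,r^2\}$ and $s=tV(r)$. Then $t\rho(\theta)^2$ is the average of
$s(1-\cos\theta z)/w(z)$ with respect to the probability measure $w(z)\P(Z\in dz)/V(r)$. By Jensen's
inequality, it suffices to show that for $z\ne0$,
\[
 \int_{-1/r}^{1/r}e^{-s(1-\cos\theta z)/w(z)}\,d\theta\lesssim s^{-1/2}\;.
\]
If $|z|\le r$, then the integrand is at most $e^{-s\theta^2/3}$. If $|z|>r$, then the interval is
covered by $O(|z|/r)$ periods, and each contributes $O(r|z|^{-1}s^{-1/2})$.

For the second claim, use $|\phi|^n\le e^{-cn\theta^2/4}e^{-n\rho^2/4}$ on $[-1,1]$. For an integer
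$l\ge1$, apply the first claim with $r=\sqrt n/l$, noting that $V(r)\ge l^{-2}V(\sqrt n)$. The
region $l-1\le\sqrt n|\theta|\le l$ then contributes $O(l^3e^{-c(l-1)^2/4}a_n)$ to~\eqref{eq:Ess},
and this is summable in $l$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BE} N.~G.~de Bruijn and P.~Erd\H os. On a recursion formula and on some Tauberian
theorems. \emph{J. Res. Nat. Bur. Standards} \textbf{50} (1953), 161--164.
\bibitem{CK} I.~Chevyrev and A.~Korepanov. Rates of memory loss for null recurrent Markov chains.
arXiv:2501.10169 (2025).
\bibitem{Ess} C.-G.~Esseen. On the concentration function of a sum of independent random variables.
\emph{Z. Wahrsch. Verw. Gebiete} \textbf{9} (1968), 290--308.
\bibitem{GL} A.~Garsia and J.~Lamperti. A discrete renewal theorem with infinite mean.
\emph{Comment. Math. Helv.} \textbf{37} (1962/63), 221--234.
\bibitem{GT} A.~Gomilko and Y.~Tomilov. On the problem by Erd\H os--de Bruijn--Kingman on
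regularity of reciprocals for exponential series. arXiv:1701.04357 (2017).
\bibitem{Hal} G.~Hal\'asz. Estimates for the concentration function of combinatorial number theory
and probability. \emph{Period. Math. Hungar.} \textbf{8} (1977), 197--211.
\bibitem{K67} H.~Kesten. The Martin boundary of recurrent random walks on countable groups. In
\emph{Proc. Fifth Berkeley Sympos. Math. Statist. Probab.}, Vol.~II, Part~2 (1967), 51--74.
\bibitem{K96} H.~Kesten. Frank Ludvig Spitzer. In \emph{Biographical Memoirs}, Vol.~70. National
Academy of Sciences, 1996.
\bibitem{KS} H.~Kesten and F.~Spitzer. Random walk on countably infinite Abelian groups.
\emph{Acta Math.} \textbf{114} (1965), 237--265.
\bibitem{Kin} J.~F.~C.~Kingman. \emph{Regenerative Phenomena}. Wiley, 1972.
\bibitem{KW} A.~Korepanov and Y.~Wei. Rates of memory loss for infinite measure preserving
intermittent maps. arXiv:2612.12807 (2026).
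\bibitem{LL} G.~F.~Lawler and V.~Limic. \emph{Random Walk: A Modern Introduction}. Cambridge
University Press, 2010.
\bibitem{Pit} J.~W.~Pitman. Uniform rates of convergence for Markov chain transition probabilities.
\emph{Z. Wahrsch. Verw. Gebiete} \textbf{29} (1974), 193--227.
\bibitem{PS} S.~C.~Port and C.~J.~Stone. Potential theory of random walks on Abelian groups.
\emph{Acta Math.} \textbf{122} (1969), 19--114.
\bibitem{Sp62} F.~Spitzer. Hitting probabilities. \emph{J. Math. Mech.} \textbf{11} (1962),
593--614.
\bibitem{Sp76} F.~Spitzer. \emph{Principles of Random Walk}, 2nd ed. Springer, 1976.
\bibitem{Uch} K.~Uchiyama. Estimates of potential functions of random walks on $\Z$ with zero mean
and infinite variance and their applications. arXiv:1802.09832 (2018).
\end{thebibliography}

\end{document}
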